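\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lone}{\mathbf{L}^1}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathbf{loc}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OO}{\mathcal{O}(1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oo}[1]{\mathopen]#1\mathclose[}
\newcommand{\co}[1]{\mathopen[#1\mathclose[}
\DeclareMathOperator{\tv}{TV}
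\DeclareMathOperator{\sgn}{sgn}

\title{A Direct Proof of Well Posedness for Balance Laws\\
  with Non Conservative Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent Take a non resonant balance law whose flux and non
  conservative source are governed by a $\BV$ function of the space
  variable. Colombo, Guerra and Holle proved that it generates a
  Lipschitz semigroup, whose orbits are characterized by two integral
  conditions. We give a short and self contained proof of their
  theorem. It rests on a front tracking scheme in which waves cross
  without changing size, while the resulting errors stand still and
  are released at discrete times. One passage to the limit suffices,
  and neither the existence nor the stability theory for homogeneous
  systems is assumed.
\end{abstract}

\section{Introduction}

An isentropic gas with density $\rho$, momentum density $q$ and
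pressure $P(\rho)$, moving in a pipe of section $a=a(x)$, obeys
\begin{equation}
  \label{eq:pipe}
  \left\{
    \begin{array}{l}
      \partial_t(a\rho)+\partial_x(aq)=0
      \\[2pt]
      \partial_t(aq)+\partial_x\left(a\,q^2/\rho+a\,P(\rho)\right)
      =P(\rho)\,\partial_x a\,.
    \end{array}
  \right.
\end{equation}
Where $a$ jumps, so does $\rho$, and the last product has no canonical
meaning. The model then has to say how much momentum is lost. For a
general flux $f(\zeta(x),u)$, with $\zeta$ describing the geometry, one
imposes at each jump $\bar x$ of $\zeta$ a condition
\begin{equation}
  \label{eq:coupling}
  f(z^+,u^+)-f(z^-,u^-)=\Xi(z^+,z^-,u^-)\,,
  \qquad z^\pm=\zeta(\bar x\pm)\,,\quad u^\pm=u(t,\bar x\pm)\,.
\end{equation}
Let now $\zeta$ be of bounded variation, with jump set
$\mathcal I(\zeta)$. Write the non atomic part $\mu$ of $D\zeta$ as
$\mu=v\norm{\mu}$, where $v$ is a Borel field of unit vectors. The
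Cauchy problem associated with~\eqref{eq:coupling} in~\cite{CGH22,CGH}
is
\begin{equation}
  \label{eq:main}
  \left\{
    \begin{array}{l}
      \displaystyle
      \partial_t u+\partial_x f(\zeta,u)
      =\sum_{\bar x\in\mathcal I(\zeta)}
      \Xi\left(\zeta(\bar x+),\zeta(\bar x-),u(\cdot,\bar x-)\right)
      \delta_{\bar x}
      +D_v^+\Xi(\zeta,\zeta,u)\norm{\mu}
      \\
      u(0,x)=u_o(x)\,,
    \end{array}
  \right.
\end{equation}
where
\begin{equation}
  \label{eq:dini}
  D_v^+\Xi(z,z,u)=\lim_{t\to0+}\frac{\Xi(z+tv,z,u)-\Xi(z,z,u)}{t}\,.
\end{equation}

Existence for~\eqref{eq:main}, with $f$ independent of $\zeta$, was
obtained by Colombo, Guerra and Holle in~\cite{CGH22}.
In~\cite[Theorem~2.3]{CGH} the same authors construct a Lipschitz
semigroup and characterize its orbits as Bressan~\cite{Bressan95} did
for conservation laws. Their argument has two levels. The theorem is
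first proved for piecewise constant $\zeta$, by adapting the front
tracking and stability theories in~\cite{AGG,Bressan00,BLY}. Each
property is then carried through a second limit $\zeta^h\to\zeta$,
where Lusin's theorem and a chain of error estimates
recover~\eqref{eq:dini} from the jumps of $\zeta^h$. We know of no
other proof.

Below, that theorem is proved directly, by means of three
simplifications.

First, we discretize the source itself. It has the form $G(x,u)\,m$,
with $m=\norm{D\zeta}$ and $G$ Lipschitz in $u$, and we concentrate its
integral over each cell of a uniform grid at a node. This is the device
used in~\cite{AGG,GMS} for integrable sources. The
derivative~\eqref{eq:dini} is thus never approximated, and the
intermediate semigroups $S^{\zeta^h}$ and their convergence play no
role.

Second, we use a simpler front tracking scheme. At every collision,
sizes are merely added family by family, and the mismatch is left at
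the collision point as a stationary jump. These jumps are resolved into
waves at time intervals of order $\eps$. Their total size is bounded
and each lasts at most a time $\eps$, so they cause an error of order
$\eps$. No threshold, generation order, perturbation of speeds or
interaction potential is needed. The scheme appears to be new, although
its ingredients have precedents. Keeping sizes unchanged is the idea of
the simplified Riemann solver~\cite{BJ,Bressan00}. Non physical fronts
are also resolved at discrete times in fractional step methods,
see~\cite[\S~2.2]{ACM}. Our bound on the total variation is Glimm's
quadratic estimate~\cite{Glimm}, obtained by following individual
waves in the spirit of~\cite{Liu,TY}.

Third, we prove one local stability estimate, valid for two different
functions $\zeta$. It yields the semigroup, its Lipschitz continuity,
its consistency with Riemann problems and the first integral condition.
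The functional behind it is that of Bressan, Liu and Yang~\cite{BLY},
with zero waves weighted as in~\cite{AGG,CGH}; we include a complete
proof of its decay. The second integral condition then comes from the
weak formulation, as in the uniqueness theory for conservation
laws~\cite{BDL,BLF}.

Besides basic real analysis, we use only the classical properties of
Lax curves recalled in \S~\ref{sub:prel}, Helly's theorem and the chain
rule in $\BV$.

\section{Hypotheses and Main Theorem}

Functions in $\BV(\R)$ are always taken left continuous. The symbol
$\norm{\cdot}$ stands both for the Euclidean norm and for the total
variation measure. Let $\Omega\subseteq\R^n$ and
$\mathcal Z\subseteq\R^p$ be open and convex. On the flux we assume:
\begin{enumerate}[label=\textbf{(f.\arabic*)},leftmargin=3.5em]
\item\label{f1} $f\in\Ck4(\mathcal Z\times\Omega;\R^n)$;
\item\label{f2} $D_uf(z,u)$ has real eigenvalues
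  $\lambda_1(z,u)<\dots<\lambda_n(z,u)$;
\item\label{f3} each field is genuinely nonlinear for all $z$, or
  linearly degenerate for all $z$;
\item\label{f4} $\lambda_{i_o}<0<\lambda_{i_o+1}$ on
  $\mathcal Z\times\Omega$, for some $i_o\in\{1,\dots,n-1\}$.
\end{enumerate}
On the coupling condition we assume:
\begin{enumerate}[label=\textbf{($\mathbf{\Xi}$.\arabic*)},leftmargin=3.5em]
\item\label{X1} $(z^+,z^-)\mapsto\Xi(z^+,z^-,\cdot)$ is Lipschitz from
  $\mathcal Z\times\mathcal Z$ to $\Ck1(\overline\Omega;\R^n)$;
\item\label{X2} $\Xi(z,z,u)=0$ for all $z$ and $u$;
\item\label{X3} the limit~\eqref{eq:dini} exists for all $z$, $u$ and
  all unit vectors $v$.
\end{enumerate}
The hypotheses in~\cite{CGH} also include a $\Ck2$ bound on $\Xi$, the
uniformity of the limit~\eqref{eq:dini} and its Lipschitz dependence on
$(z,v,u)$. We do not need them.

\begin{definition}
  \label{def:sol}
  A \emph{solution} to~\eqref{eq:main} is a map
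  $u\in\Ck0(\co{0,+\infty};\Lloc(\R;\R^n))$ such that $u(0)=u_o$, each
  $u(t)$ is a left continuous $\BV$ function, and the equation
  in~\eqref{eq:main} holds when tested against any
  $\varphi\in\Ck1_c(\oo{0,+\infty}\times\R;\R)$.
\end{definition}

\noindent Such a $u$ is the pointwise limit of its left averages in
$x$. It is therefore Borel, and the source is a well defined measure.

\begin{definition}
  \label{def:RP}
  A \emph{Generalized Riemann Problem} is~\eqref{eq:main} with
  $(\zeta,u_o)$ equal to $(z^-,u^\ell)$ for $x\le\xi$ and to
  $(z^+,u^r)$ for $x>\xi$. Its \emph{Admissible Solution} is the self
  similar function made of Lax waves of the families $1,\dots,i_o$ for
  $f(z^-,\cdot)$, followed by a stationary jump at $\xi$
  satisfying~\eqref{eq:coupling}, followed by Lax waves of the families
  $i_o+1,\dots,n$ for $f(z^+,\cdot)$.
\end{definition}

\noindent For small data it exists and is unique, see
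Lemma~\ref{lem:T}.

Given $u=u(t,x)$ and a point $(\tau,\xi)$, let
$U^\sharp_{(u;\tau,\xi)}$ be the Admissible Solution centered at $\xi$
with $z^\pm=\zeta(\xi\pm)$, $u^\ell=u(\tau,\xi-)$ and
$u^r=u(\tau,\xi+)$. Setting $u^*=u(\tau,\xi)$ and
$A=D_uf(\zeta(\xi),u^*)$, let $U^\flat_{(u;\tau,\xi)}$ be the
$\Lloc$--continuous solution to
\begin{equation}
  \label{eq:lin}
  \partial_tU+A\,\partial_xU=g\,,\qquad U(0,x)=u(\tau,x)\,,
\end{equation}
where
\begin{equation}
  \label{eq:g}
  \begin{aligned}
    g={}&\sum_{\bar x\in\mathcal I(\zeta)}
    \left[\Xi(\zeta(\bar x+),\zeta(\bar x),u^*)
      -f(\zeta(\bar x+),u^*)+f(\zeta(\bar x),u^*)\right]\delta_{\bar x}
    \\
    &+\left[D_v^+\Xi(\zeta,\zeta,u^*)-D_zf(\zeta,u^*)\,v\right]\norm\mu\,.
  \end{aligned}
\end{equation}
Fix an upper bound $\hat\lambda$ for all $\abs{\lambda_i}$. If
$I=\oo{a,b}$, we write $I_t=\oo{a+\hat\lambda t,b-\hat\lambda t}$.

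\begin{theorem}[{\cite[Theorem~2.3]{CGH}}]
  \label{thm:main}
  Assume \ref{f1}--\ref{f4} and \ref{X1}--\ref{X3}, and fix
  $\bar z\in\mathcal Z$, $\bar u\in\Omega$. There are $\delta,L,C>0$
  with the following property. For each $\zeta\in\BV(\R;\mathcal Z)$
  with $\tv(\zeta)<\delta$ and $\norm{\zeta(x)-\bar z}<\delta$ for all
  $x$, there are a set
  $\mathcal D^\zeta\subseteq\bar u+\Lone(\R;\R^n)$ of $\Omega$--valued
  functions, containing all $u\in\bar u+\Lone(\R;\R^n)$ with
  $\tv(u)<\delta$, and a semigroup
  $S^\zeta\colon\R_+\times\mathcal D^\zeta\to\mathcal D^\zeta$ such
  that, for all $u_o,w_o\in\mathcal D^\zeta$:
  \begin{enumerate}
  \item $t\mapsto S^\zeta_tu_o$ is a solution to~\eqref{eq:main}.
  \item For all $s,t\ge0$,
    \[
      \|S^\zeta_tu_o-S^\zeta_tw_o\|_{\Lone}\le L\norm{u_o-w_o}_{\Lone}
      \quad\mbox{and}\quad
      \|S^\zeta_tu_o-S^\zeta_su_o\|_{\Lone}\le L\abs{t-s}\,.
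    \]
  \item If $\zeta$ and $u_o$ are piecewise constant and $t$ is small,
    $S^\zeta_tu_o$ is obtained by gluing the Admissible Solutions at
    the jumps of $\zeta$ and $u_o$.
  \end{enumerate}
  Furthermore, $u(t)=S^\zeta_tu_o$ satisfies, for all $\tau\ge0$ and
  $\xi\in\R$:
  \begin{enumerate}[label=(\roman*)]
  \item $\displaystyle\lim_{\theta\to0+}\frac1\theta
    \int_{\xi-\hat\lambda\theta}^{\xi+\hat\lambda\theta}
    \norm{u(\tau+\theta,x)-U^\sharp_{(u;\tau,\xi)}(\theta,x)}\dd x=0$.
  \item For every bounded $I=\oo{a,b}$ containing $\xi$ and every
    $\theta\in\oo{0,(b-a)/(2\hat\lambda)}$,
    \[
      \frac1\theta\int_{I_\theta}
      \norm{u(\tau+\theta,x)-U^\flat_{(u;\tau,\xi)}(\theta,x)}\dd x
      \le C\left[\tv(u(\tau);I)+\tv(\zeta;I)\right]^2.
    \]
  \end{enumerate}
  Conversely, let $u\colon[0,T]\to\mathcal D^\zeta$ be
  $\Lone$--Lipschitz and satisfy (i) and (ii) for a.e.\ $\tau$ and all
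  $\xi$. Then $u(t)=S^\zeta_tu(0)$ for all $t\in[0,T]$.
\end{theorem}

\noindent In the converse, the constant in~(ii) is arbitrary and may
depend on $u$ and $\tau$. As in the proof in~\cite{CGH}, it is the same
for all $\xi$.

\section{Proofs}

We write $\OO$ for quantities bounded in terms of $f$, $\Xi$, $\bar z$
and $\bar u$. A pair $(\zeta,u_o)$ is \emph{small} if $\tv(\zeta)$,
$\tv(u_o)$, $\sup\norm{\zeta-\bar z}$ and $\sup\norm{u_o-\bar u}$ do not
exceed a constant $\delta_o>0$, which is reduced finitely many times
below. All states will lie within $\OO\,\delta_o$ of $(\bar z,\bar u)$
and all waves will have total strength $\OO\,\delta_o$. The lemmas in
\S~\ref{sub:prel} refer to this range. For a map $F$ on a fixed small
ball, $\norm F_\Lip$ is the sum of its sup norm and its Lipschitz
constant.

\subsection{Preliminary Results}
\label{sub:prel}

Let $\sigma\mapsto S_i(z,\sigma)u$ and $\sigma\mapsto R_i(z,\sigma)u$ be
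the $i$--th Hugoniot and rarefaction curves of $f(z,\cdot)$ through
$u$. The parameter $\sigma$ is the increment of $\lambda_i(z,\cdot)$ if
the field is genuinely nonlinear. Otherwise, it is the increment of
$l_i\cdot u$, with $l_i$ a left $i$--eigenvector of
$D_uf(\bar z,\bar u)$. Let $\Lambda_i(z,\sigma,u)$ be the
Rankine--Hugoniot speed between $u$ and $S_i(z,\sigma)u$. The following
facts are classical, see~\cite{Lax} or~\cite[Chapter~5]{Bressan00}.
\begin{itemize}
\item $S_i$, $R_i$ and $\Lambda_i$ are $\Ck3$ in all variables,
  by~\ref{f1}, and $R_i-S_i=\OO\,\sigma^2$. Changing the sign of
  $\sigma$ inverts $S_i(z,\sigma)$ and $R_i(z,\sigma)$.
\item For a genuinely nonlinear field, $\partial_\sigma\Lambda_i=1/2$
  at $\sigma=0$, and $\Lambda_i$ lies between the values of $\lambda_i$
  at the two states.
\item For a linearly degenerate field, $S_i=R_i$ is a flow, along which
  $\Lambda_i=\lambda_i$ is constant.
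\end{itemize}
In our range, the speeds of different families are separated from each
other, and from $0$, by a constant $c\in\oo{0,1}$. The Lax curve $H_i$
equals $S_i$ for $\sigma\le0$ and $R_i$ for $\sigma\ge0$; it is
$\Ck{1,1}$. For $\bs\in\R^n$, set
\[
  H'(z,\bs)=H_{i_o}(z,\sigma_{i_o})\circ\dots\circ H_1(z,\sigma_1)\,,
  \quad
  H''(z,\bs)=H_n(z,\sigma_n)\circ\dots\circ H_{i_o+1}(z,\sigma_{i_o+1})\,.
\]

The source in~\eqref{eq:main} equals $G(x,u(t,x))\,m$, where
$m=\norm{D\zeta}$ and
\[
  G(x,u)=
  \begin{cases}
    \Xi(\zeta(x+),\zeta(x),u)\,/\norm{\zeta(x+)-\zeta(x)}
    & x\in\mathcal I(\zeta)\,,
    \\
    D^+_{v(x)}\Xi(\zeta(x),\zeta(x),u)
    & x\notin\mathcal I(\zeta)\,.
  \end{cases}
\]
By~\ref{X1} and~\ref{X2},
$\norm{\Xi(z^+,z^-,\cdot)}_\Lip\le\OO\norm{z^+-z^-}$. Lipschitz bounds
pass to pointwise limits, so $G$ is Borel and
$\norm{G(x,\cdot)}_\Lip\le\OO$.

Let $1/\eps$ be a positive integer. The \emph{nodes} are the points
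$y\in\eps\mathbb Z\cap\co{-1/\eps,1/\eps}$. At a node, put
\[
  J_y=\co{y,y+\eps}\,,\qquad m_y=m(J_y)\,,\qquad
  G_y(u)=\int_{J_y}G(x,u)\dd m(x)\,.
\]
At any other $y\in\R$, put $m_y=0$ and $G_y=0$. Let $\zeta^\eps$ be the
piecewise constant function that jumps only at the nodes $y$, from
$\zeta(y)$ to $\zeta(y+\eps)$. Define $u_o^\eps$ from $u_o$ in the same
way. This does not increase total variations, and
$(\zeta^\eps,u_o^\eps)\to(\zeta,u_o)$ in $\Lloc$. In the next two
lemmas, $y\in\R$ is arbitrary and $z^\pm=\zeta^\eps(y\pm)$, so that
\begin{equation}
  \label{eq:cell}
  \norm{z^+-z^-}+\norm{G_y}_\Lip\le\OO\,m_y\,.
\end{equation}

\begin{lemma}
  \label{lem:T}
  The equation $f(z^+,T_yu)=f(z^-,u)+G_y(u)$ defines near $\bar u$ a
  map $T_y$ with $\norm{T_y-\id}_\Lip\le\OO\,m_y$. Given $u^\ell$ and
  $u^r$, there is a unique small $\bs$ such that
  \begin{equation}
    \label{eq:RP}
    u^r=H''(z^+,\bs)\circ T_y\circ H'(z^-,\bs)\,u^\ell\,,
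  \end{equation}
  and it satisfies $\norm\bs\le\OO\norm{u^r-T_yu^\ell}$.
\end{lemma}

\begin{proof}
  By~\ref{f4}, $f(z,\cdot)$ has a local inverse $\phi(z,\cdot)$. Then
  \begin{equation}
    \label{eq:T}
    T_yu=\phi\left(z^+,f(z^-,u)+G_y(u)\right)
    =u+\Theta\left(u,z^+-z^-,G_y(u)\right),
  \end{equation}
  where $\Theta(u,h,b)=\phi(z^-+h,f(z^-,u)+b)-u$ is $\Ck2$ and vanishes
  for $(h,b)=0$. Thus $\Theta$ and $D_u\Theta$ are
  $\OO(\norm h+\norm b)$, and $D_b\Theta=\OO$. The first claim follows
  from~\eqref{eq:cell}.

  As a function of $\bs$, the right hand side of~\eqref{eq:RP} equals
  $T_yu^\ell$ at $\bs=0$. On a ball of radius $r$, it differs from the
  invertible linear map
  $\bs\mapsto\sum_i\sigma_i\,\partial_\sigma H_i(\bar z,0)\bar u$ by a
  map with Lipschitz constant $\OO(r+\delta_o)$. The contraction
  principle gives the second claim.
\end{proof}

If $\zeta$ is constant apart from one jump, located in $J_y$, then
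$u^+=T_yu^-$ is exactly~\eqref{eq:coupling}, and~\eqref{eq:RP} gives the
Admissible Solution.

The scheme requires only one interaction estimate.

\begin{lemma}
  \label{lem:inter}
  Let $e\in\R^n$. Suppose that $u^r$ is obtained from $u^\ell$ by
  applying, in some order, the map $T_y+e$ and finitely many maps
  $H_{k_\alpha}(z,\sigma_\alpha)$, where $z=z^-$ before $T_y+e$ is
  applied and $z=z^+$ afterwards. Let $\bs$ have components
  $\sum_{k_\alpha=i}\sigma_\alpha$, for $i=1,\dots,n$. Then
  \begin{equation}
    \label{eq:out}
    u^r=H''(z^+,\bs)\circ(T_y+e')\circ H'(z^-,\bs)\,u^\ell
  \end{equation}
  for a unique $e'$, and
  \begin{equation}
    \label{eq:inter}
    \norm{e'-e}\le\OO\Big(\sum_{\alpha<\beta}\abs{\sigma_\alpha\sigma_\beta}
    +(m_y+\norm e)\sum_\alpha\abs{\sigma_\alpha}\Big).
  \end{equation}
\end{lemma}

\begin{proof}
  Let the maps act on pairs, as
  $(z,u)\mapsto(z,H_{k_\alpha}(z,\sigma_\alpha)u)$ and
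  $(z,u)\mapsto(z+z^+-z^-,T_yu+e)$. Then $[F]=\norm{F-\id}_\Lip$ is
  $\OO\abs{\sigma_\alpha}$ for the former and $\OO(m_y+\norm e)$ for
  the latter. Any composition of them has Lipschitz constant at most
  $\prod(1+[F])\le2$. Moreover,
  \[
    \norm{F_1\circ F_2-F_2\circ F_1}_\infty\le2\,[F_1]\,[F_2]\,,
    \qquad
    H_i(z,\sigma')H_i(z,\sigma)u-H_i(z,\sigma+\sigma')u
    =\OO\,\sigma\sigma'\,.
  \]
  The first bound follows by writing $F_j=\id+(F_j-\id)$. In the
  second, the left hand side vanishes at $\sigma'=0$ and its
  $\sigma'$--derivative is $\OO\,\sigma$.

  Sort the factors by family, with $T_y+e$ between the families $i_o$
  and $i_o+1$, exchanging adjacent factors and no pair twice. Then
  merge the factors of each family. This gives~\eqref{eq:out} with $e$
  in place of $e'$, up to an error bounded as in~\eqref{eq:inter}.
  Since $H''(z^+,\bs)$ has a Lipschitz inverse, the lemma follows.
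\end{proof}

To compare two states $u$ and $w$, define $q=q(z,u,w)\in\R^n$ by
\begin{equation}
  \label{eq:q}
  w=S_n(z,q_n)\circ\dots\circ S_1(z,q_1)\,u\,,
\end{equation}
and call $s_i=s_i(z,u,w)$ the speed of the $i$--th jump in this chain.
These functions are $\Ck3$, and $\norm q$ is equivalent to
$\norm{w-u}$. The next lemma condenses the local estimates
of~\cite{BLY}.

\begin{lemma}
  \label{lem:LY}
  Let $w^+=S_k(z,\sigma)w^-$ and $s=\Lambda_k(z,\sigma,w^-)$. Denote by
  $q_i^\pm$, $s_i^\pm$ the values of $q_i$, $s_i$ at $(z,u,w^\pm)$. Let
  $\gamma=1/2$ if the $k$--th field is genuinely nonlinear and
  $\gamma=0$ otherwise. Set
  \[
    a_i^\pm=q_i^\pm\,(s_i^\pm-s)\,,\qquad
    \Gamma=\gamma\abs{q_k^-q_k^+}+\sum_{i\ne k}\abs{q_i^-}\,.
  \]
  Then
  \begin{align}
    \label{eq:LY1}
    \abs{q_k^+-q_k^--\sigma}+\norm{a^+-a^-}
    &\le\OO\abs\sigma\,\Gamma\,,
    \\
    \label{eq:LY2}
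    \abs{a_k^-+\gamma\,q_k^-q_k^+}
    &\le\OO\left(\abs{q_k^-}+\abs\sigma\right)\Gamma\,.
  \end{align}
  The same holds if the order of the factors in~\eqref{eq:q} is
  reversed.
\end{lemma}

\begin{proof}
  For fixed $z$ and $u$, the quantities $q^+$, $s_i^\pm$, $s$ and
  $a^\pm$ are $\Ck3$ functions of $(q^-,\sigma)$. Put
  $P=\sum_{i\ne k}\abs{q_i^-}$ and
  $\Gamma_o=\gamma\abs{q_k^-(q_k^-+\sigma)}+P$. Let $F$ be either
  $q_k^+-q_k^--\sigma$ or a component of $a^+-a^-$. It vanishes for
  $\sigma=0$, so $F=\sigma F_1$ with $F_1$ bounded in $\Ck2$.

  Suppose that $P=0$ and $\sigma\ne0$. If $\gamma=0$, then $u$, $w^-$
  and $w^+$ lie on one contact curve, and $F_1=0$. If $\gamma=1/2$,
  consider the values $q_k^-=0$, where $w^-=u$, and $q_k^-=-\sigma$,
  where $w^+=u$. At both, one of the two chains~\eqref{eq:q} is trivial
  and the other is a single jump with speed $s$, so $F_1=0$. A $\Ck2$
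  function of $q_k^-$ with these two zeros is
  $\OO\,q_k^-(q_k^-+\sigma)$.

  Since $F_1$ is Lipschitz, we get $F=\OO\,\sigma\,\Gamma_o$ for every
  $P$. In particular,
  \begin{equation}
    \label{eq:swap}
    q_k^-q_k^+=q_k^-(q_k^-+\sigma)+\OO\,q_k^-\,\sigma\,\Gamma_o\,.
  \end{equation}
  Hence $\Gamma_o\le2\Gamma$, and~\eqref{eq:LY1} follows.

  If $P=0$, then $u=S_k(z,-q_k^-)w^-$. Therefore, for every $P$,
  \begin{align*}
    s_k^--s
    &=\Lambda_k(z,-q_k^-,w^-)-\Lambda_k(z,\sigma,w^-)+\OO\,P
    \\
    &=-\gamma\,(q_k^-+\sigma)
      \left(1+\OO\left(\abs{q_k^-}+\abs\sigma\right)\right)+\OO\,P\,.
  \end{align*}
  Multiplying by $q_k^-$ and using~\eqref{eq:swap}, we
  obtain~\eqref{eq:LY2}. The order of the factors was never used.
\end{proof}

\subsection{Wave Front Tracking}
\label{sub:wft}

Fix a small pair $(\zeta,u_o)$ and set $V=\tv(u_o)+\tv(\zeta)$. We
construct a piecewise constant $u^\eps$, with $u^\eps(0)=u_o^\eps$, that
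has two kinds of jumps.

A \emph{front} of family $k$, size $\sigma$ and strength $\abs\sigma$
joins $u^-$ to $u^+=H_k(z,\sigma)u^-$, where $z$ is the local value of
$\zeta^\eps$. It is a \emph{rarefaction} if the field is genuinely
nonlinear and $\sigma>0$. Rarefactions travel with speed
$\lambda_k(z,u^+)$, all other fronts with speed
$\Lambda_k(z,\sigma,u^-)$.

A \emph{zero wave} stands at a point $y$ and joins $u^-$ to
$u^+=T_yu^-+e_y$. The vector $e_y$ is its \emph{defect}. There is a
zero wave at each node, and there may be others, at which $T_y=\id$. At
$t=0$, all jumps of $u_o^\eps$ are regarded as zero waves.

The scheme consists of two rules.
\begin{description}
\item[Restart.] At times $0=t_0<t_1<\cdots$, solve~\eqref{eq:RP} at
  every zero wave, splitting rarefactions into fronts of size at most
  $\eps$. All defects become zero. The fronts created in this way are
  called \emph{elementary waves}.
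\item[Collision.] Between restarts, whenever fronts meet each other or
  a zero wave at a point $y$, continue according to~\eqref{eq:out}.
  (Take $e=0$ if there was no zero wave at $y$.) Thus, at most one
  front of each family leaves the point, its size being the sum of the
  incoming sizes of that family, and a zero wave with defect $e'$ stays
  at $y$.
\end{description}
The time $t_{j+1}$ is any time in $[t_j+\eps/2,t_j+\eps]$ at which no
collision occurs. Any number of fronts may take part in a collision.
Simultaneous collisions at different points are processed one at a
time.

Each front is a group of elementary waves of one family, and its size
is the sum of the sizes they had when created. A group whose sum is
zero is discarded. Since speeds are separated, and since waves of one
family stay together after they meet,
\begin{equation}
  \label{eq:once}
  \begin{tabular}{l}
    two elementary waves collide with each other at most once,
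    \\
    and each of them meets a given vertical line at most once.
  \end{tabular}
\end{equation}

\begin{proposition}
  \label{prop:wft}
  The scheme defines $u^\eps$ for all $t\ge0$, with finitely many
  collisions in bounded time intervals. All rarefactions have size at
  most $\eps$. There is a constant $K=\OO$, $K\ge1$, such that the
  elementary waves ever created have total strength at most $KV$, and
  \begin{equation}
    \label{eq:bounds}
    \tv(u^\eps(t))\le KV\,,\qquad
    \norm{u^\eps(t)-u^\eps(s)}_{\Lone}\le K\abs{t-s}\,,\qquad
    \int_0^{+\infty}\sum_y\norm{e_y(t)}\dd t\le\eps V\,.
  \end{equation}
  Moreover, for every bounded interval $J$ and every $T>0$,
  \begin{equation}
    \label{eq:trace}
    \int_0^T\norm{Du^\eps(t)}(J)\dd t
    \le\OO\Big(\abs J+T\sum_{y\in J}m_y+\eps\Big).
  \end{equation}
\end{proposition}

\begin{proof}
  At any stage of the construction, let $B$ be the total strength of
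  the elementary waves created so far, and let $M$ be the sum of
  $\norm{e'-e}$ over the collisions processed so far. The defects at
  $t=0$ add up to $\OO\,V$. Any later defect $e_y$ is bounded by the
  contributions to $M$ made at $y$ since the last restart. So
  Lemma~\ref{lem:T} gives the first of the inequalities
  \[
    B\le C_1(V+M)\,,\qquad M^+\le C_1B\,(B+V+M)\,,
  \]
  where $C_1=\OO$ and $M^+$ is the value of $M$ after one more
  collision. For the second, add~\eqref{eq:inter} over all collisions
  and use~\eqref{eq:once}. The products
  $\abs{\sigma_\alpha\sigma_\beta}$ add up to at most $B^2$, while the
  factors $m_y+\norm e$ met by any one elementary wave add up to at
  most $V+M$.

  If $M\le V$, then $B\le2C_1V$ and
  $M^+\le4C_1^2(C_1+1)V^2\le V$. By induction, $M\le V$ and
  $B\le2C_1V$ at all stages. Along the induction,
  $\tv(u^\eps(t))\le\OO(B+V+M)\le KV$ and $u^\eps(t,-\infty)$ is
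  constant, so the states remain in the range of Lemmas~\ref{lem:T}
  and~\ref{lem:inter}.

  Between two restarts there are finitely many elementary waves.
  By~\eqref{eq:once}, finitely many collisions involve more than one
  front. Only these can create a zero wave, so~\eqref{eq:once} also
  bounds the number of the remaining collisions.

  The fronts of a genuinely nonlinear family $k$ that enter a collision
  are adjacent, because incoming speeds decrease from left to right.
  Let $u'$ and $u''$ be the states to the left and to the right of
  them. By induction, the first has speed at most
  $\lambda_k(z,u')+\eps$. The last has speed at least
  $\lambda_k(z,u'')$. Hence the outgoing size
  $\lambda_k(z,u'')-\lambda_k(z,u')$ is at most $\eps$.

  The second bound in~\eqref{eq:bounds} follows from the first. The
  third holds because $\sum_y\norm{e_y(t)}\le M(t_{j+1})-M(t_j)$ on
  $\oo{t_j,t_{j+1}}$, an interval of length at most $\eps$. Finally, an
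  elementary wave spends in $J$ a time at most $\abs J/c$, and the jump
  at a zero wave is at most $\OO\,m_y+\norm{e_y}$. This
  proves~\eqref{eq:trace}.
\end{proof}

By Helly's theorem~\cite[Theorem~2.4]{Bressan00}, any sequence
$\eps\to0$ has a subsequence along which $u^\eps(t)$ converges in
$\Lloc$, locally uniformly in $t$. We call the limit $u$ a \emph{limit
  solution} for $(\zeta,u_o)$. It satisfies $u(0)=u_o$ and
\begin{equation}
  \label{eq:limit}
  \tv(u(t))\le KV\,,\qquad\norm{u(t)-u(s)}_{\Lone}\le K\abs{t-s}\,.
\end{equation}

\subsection{A Local Stability Estimate}

Objects related to a second function $\tilde\zeta$ carry a tilde.

\begin{proposition}
  \label{prop:stab}
  Let $u$ and $w$ be limit solutions, along the same sequence
  $\eps\to0$, for the small pairs $(\zeta,u_o)$ and
  $(\tilde\zeta,w_o)$. Let $I$ be an open interval. Let $E\subseteq I$
  be a non empty interval, possibly a point, such that
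  $\zeta(x\pm)=\tilde\zeta(x\pm)$ for all $x\in E$. Set
  $d=(m+\tilde m)(I\setminus E)$. Then, for a constant $L=\OO$ and all
  $\tau,t\ge0$,
  \begin{equation}
    \label{eq:stab}
    \norm{u(\tau+t)-w(t)}_{\Lone(I_t)}
    \le L\norm{u(\tau)-w_o}_{\Lone(I)}+L\,d\,t\,.
  \end{equation}
\end{proposition}

\begin{proof}
  By monotone convergence, we may assume that $I=\oo{a,b}$ is bounded.
  Take $\eps$ so small that the cells $J_y$ cover $I$, and set
  $I'=\oo{a,b-\eps}$. On $E$ we have $\zeta=\tilde\zeta$,
  $D\zeta=D\tilde\zeta$ and $G\,m=\tilde G\,\tilde m$. It follows that
  $\|T_y-\tilde T_y\|_\infty\le\OO\,(m+\tilde m)(J_y\setminus E)$: use
  \eqref{eq:T} if $J_y$ meets $E$, and compare both maps with $\id$
  otherwise. Therefore
  \begin{equation}
    \label{eq:d}
    \sup_{I'}\|\zeta^\eps-\tilde\zeta^\eps\|\le d\,,\qquad
    \sum_{y\in I'}\|T_y-\tilde T_y\|_\infty\le\OO\,d\,.
  \end{equation}
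  In the rest of the proof, $u$ and $w$ stand for $u^\eps(\tau+\cdot)$
  and $w^\eps$.

  \smallskip\noindent\textbf{The functional.} Regard each node $y$ as a
  front of family $i_o+1/2$, strength $m_y$ and speed $0$. For
  $i=1,\dots,n$ and $r\ne0$, let $A_i(t,x,r)$ be the total strength, at
  time $t$, of:
  \begin{itemize}
  \item the nodes and the fronts of $u$ or $w$ that either lie to the
    left of $x$ and have family $>i$, or lie to the right of $x$ and
    have family $<i$;
  \item if $r>0$, the $i$--fronts of $w$ to the left of $x$ and those
    of $u$ to the right of $x$;
  \item if $r<0$, the $i$--fronts of $u$ to the left of $x$ and those
    of $w$ to the right of $x$.
  \end{itemize}
  Let $B_*(t)$ be the total strength of the elementary waves of $u$ and
  $w$ created after time $t$. Define
  \[
    W_i(r)=1+\kappa\left(A_i(t,x,r)+B_*(t)\right),\qquad
    N_i(r)=W_i(r)\abs r\,,\qquad N_i(0)=0\,.
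  \]
  The constant $\kappa$ is chosen below. Afterwards $\delta_o$ is
  reduced, so that $W_i\le2$ and $\kappa(\norm q+\abs\sigma)\le1$ for
  all $q$ and $\sigma$ that occur. With this proviso, the bounds $\OO$
  below do not depend on $\kappa$. Each $N_i$ is positively homogeneous
  and $2$--Lipschitz. Evaluating $q_i$ and $s_i$ at $(\zeta^\eps,u,w)$,
  set
  \[
    \eta=\sum_iN_i(q_i)\,,\qquad\psi=\sum_iN_i(q_i)\,s_i\,,\qquad
    \Phi(t)=\int_{I'_t}\eta(t,x)\dd x\,.
  \]
  Then $\Phi(t)$ is equivalent to $\norm{u(t)-w(t)}_{\Lone(I'_t)}$. A
  collision does not increase $A_i$. A restart increases $A_i$ by no
  more than it decreases $B_*$. So $\Phi$ has no upward jump.

  Since $\abs\psi\le\hat\lambda\,\eta$, the endpoints of $I'_t$ give a
  non positive contribution to $\dot\Phi$. Thus, except at finitely
  many times, $\dot\Phi$ is at most the sum, over all fronts and zero
  waves in $I'_t$, of the quantities
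  \[
    \mathcal E=\sum_i\mathcal E_i\,,\qquad
    \mathcal E_i=N_i^+(q_i^+)\,(s_i^+-s)-N_i^-(q_i^-)\,(s_i^--s)\,.
  \]
  Here $s$ is the speed of the jump, and $-$ and $+$ denote left and
  right traces. Superimposed fronts of $u$ and $w$ are treated as two
  consecutive jumps.

  Consider a jump of family $k$ and strength $\abs\sigma$, nodes
  included, and put $a_i^\pm=q_i^\pm(s_i^\pm-s)$. Let $i\ne k$ and
  $\iota=\sgn(i-k)$. Then $\iota\,(s_i^\pm-s)\ge c$ and
  $W_i^+=W_i^--\iota\,\kappa\abs\sigma$. Hence
  \begin{equation}
    \label{eq:transv}
    \mathcal E_i
    =\iota\left(N_i^+(\iota a_i^+)-N_i^-(\iota a_i^-)\right)
    \le2\abs{a_i^+-a_i^-}-c\,\kappa\abs\sigma\abs{q_i^-}
    \qquad(i\ne k)\,.
  \end{equation}

  \smallskip\noindent\textbf{Zero waves.} At a point $y$ where $u$ or
  $w$ has a zero wave, replace $u^+$ by $T_yu^-$ and $w^+$ by $T_yw^-$.
  This changes $\mathcal E$ by at most
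  \begin{equation}
    \label{eq:zero}
    \OO\left(\norm{e_y}+\norm{\tilde e_y}+\|T_y-\tilde T_y\|_\infty\right).
  \end{equation}
  The vector with components $q_is_i$ is the product of a Lipschitz
  matrix function of $(z,u,w)$ with $w-u$. So, after the replacement,
  \eqref{eq:cell} and Lemma~\ref{lem:T} give
  $\norm{a^+-a^-}\le\OO\,m_y\norm{q^-}$. By~\eqref{eq:transv},
  $\mathcal E\le(\OO-c\kappa)\,m_y\norm{q^-}\le0$ for large $\kappa$.
  The original $\mathcal E$ is therefore bounded above
  by~\eqref{eq:zero}.

  \smallskip\noindent\textbf{Fronts.} We claim that at a front of family
  $k$ and size $\sigma$
  \begin{equation}
    \label{eq:front}
    \mathcal E\le\OO\,(\eps+d)\abs\sigma\,.
  \end{equation}
  We treat a front of $w$. For a front of $u$, exchange $u$ with $w$
  and $q$ with $-q$; this preserves the weights and only reverses the
  order in~\eqref{eq:q}.

  Let $z$ be the local value of $\zeta^\eps$. Replace $s$ by
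  $\Lambda_k(z,\sigma,w^-)$, and then $w^+$ by $S_k(z,\sigma)w^-$.
  By~\eqref{eq:d} and the bound on rarefactions, $s$ changes by
  $\OO(\eps+d)$ and $w^+$ by $\OO(\eps+d)\abs\sigma$. Now $\mathcal E$
  is Lipschitz in $w^+$, and it is affine in $s$ with slope
  $\eta^--\eta^+=\OO\,\sigma$. So the replacement changes $\mathcal E$
  by $\OO(\eps+d)\abs\sigma$, and it puts us in the setting of
  Lemma~\ref{lem:LY}. With $\beta=\gamma\abs{q_k^-q_k^+}$, we show that
  \begin{equation}
    \label{eq:own}
    \mathcal E_k\le\OO\abs\sigma\,\Gamma-\kappa\abs\sigma\beta
    +5\,\eps\abs\sigma\,.
  \end{equation}

  Suppose first that $q_k^-$ and $q_k^+$ have the same sign
  $\iota=\pm1$. Then
  $W_k^+(\iota)=W_k^-(\iota)+\iota\,\kappa\abs\sigma$, so that
  \[
    \mathcal E_k=\iota\,W_k^+(\iota)\,(a_k^+-a_k^-)+\kappa\abs\sigma a_k^-\,,
  \]
  and~\eqref{eq:own} follows from~\eqref{eq:LY1} and~\eqref{eq:LY2}.

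  Suppose next that $q_k^-q_k^+\le0$, and let $\iota=\sgn\sigma$.
  By~\eqref{eq:LY1}, $\abs{q_k^\pm}=\pm\iota\,q_k^\pm$ and
  $\abs{q_k^-}+\abs{q_k^+}\le2\abs\sigma$. Then Lemma~\ref{lem:LY}
  gives $a_k^\pm=\beta+\OO\,\sigma\,\Gamma$, whence
  \[
    \mathcal E_k
    =\iota\left(W_k^+(\iota)\,a_k^++W_k^-(-\iota)\,a_k^-\right)
    =\iota\left(W_k^+(\iota)+W_k^-(-\iota)\right)\beta
    +\OO\,\sigma\,\Gamma\,.
  \]
  If $\sigma<0$, the term containing $\beta$ is at most $-\beta$. If
  $\sigma>0$, then $\beta\le\gamma\sigma^2\le\eps\sigma$ by the bound
  on rarefactions, and that term is at most
  $4\beta\le5\eps\sigma-\beta$. Since $\kappa\abs\sigma\le1$, we
  obtain~\eqref{eq:own} again.

  Adding~\eqref{eq:transv} and~\eqref{eq:own}, and
  using~\eqref{eq:LY1}, we find
  $\mathcal E\le(\OO-c\kappa)\abs\sigma\Gamma+5\eps\abs\sigma$. For
  large $\kappa$, this proves~\eqref{eq:front}.

  \smallskip\noindent\textbf{Conclusion.} Sum~\eqref{eq:zero}
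  and~\eqref{eq:front} over all jumps and integrate in time. By
  Proposition~\ref{prop:wft} and~\eqref{eq:d},
  $\Phi(t+)\le\Phi(0+)+\OO(\eps+d)\,t+\OO\,\eps$. Letting $\eps\to0$
  gives~\eqref{eq:stab}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $\delta=\delta_o/(2K)$, increase $L$ so that $L\ge K$, and fix
$\zeta$ as in the statement.

\paragraph{The semigroup and proof of 2.} Let $X$ be the set of
$u_o\in\bar u+\Lone(\R;\R^n)$ with $\tv(u_o)\le\delta_o$. For such
$u_o$, the pair $(\zeta,u_o)$ is small. By a diagonal argument, choose
a sequence $\eps\to0$ along which the scheme converges for all data in
a countable $\Lone$--dense subset of $X$. From now on, $\eps$ belongs
to this sequence.

We use Proposition~\ref{prop:stab} with $\tilde\zeta=\zeta$ and
$E=I=\R$. It shows that two subsequential limits for one datum
$u_o\in X$ differ, at each time, by at most $2L\norm{u_o-w_o}_{\Lone}$,
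for every $w_o$ in the dense subset. Hence the whole sequence converges
for every $u_o\in X$. Call its limit $S^\zeta_tu_o$. The estimates
in~2.\ hold on $X$, by~\eqref{eq:stab} and~\eqref{eq:limit}. If
$S^\zeta_\tau u_o\in X$, then~\eqref{eq:stab} with
$w_o=S^\zeta_\tau u_o$ gives
$S^\zeta_{\tau+t}u_o=S^\zeta_tS^\zeta_\tau u_o$. So $S^\zeta$ is a
semigroup on
\[
  \mathcal D^\zeta=\big\{u_o\in X\colon S^\zeta_tu_o\in X
  \mbox{ for all }t\ge0\big\}\,.
\]
By~\eqref{eq:limit}, this set contains every
$u_o\in\bar u+\Lone(\R;\R^n)$ with $\tv(u_o)<\delta$.

In the next three steps, $u_o\in\mathcal D^\zeta$ and
$u(t)=S^\zeta_tu_o$. By the semigroup property, it is enough to
prove~(i) and~(ii) for $\tau=0$. We drop the subscripts of $U^\sharp$
and $U^\flat$.

\paragraph{Proof of 1.} A front satisfies the Rankine--Hugoniot
conditions up to $\OO\,\eps\abs\sigma$. At a zero wave, the flux jumps
by $G_y(u^\eps(t,y))+\OO\norm{e_y}$. Let $\varphi$ be a test function
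supported in $\oo{0,T}\times\R$, and set
$x_\eps=\eps\lfloor x/\eps\rfloor$. By Proposition~\ref{prop:wft}, as
$\eps\to0$,
\[
  -\iint\left(u^\eps\,\partial_t\varphi
    +f(\zeta^\eps,u^\eps)\,\partial_x\varphi\right)\dd x\dd t
  =\int_\R\int_0^TG\left(x,u^\eps(t,x_\eps)\right)\varphi(t,x_\eps)
  \dd t\dd m(x)+o(1)\,.
\]
The left hand side passes to the limit. By dominated convergence, so
does the right hand side, provided that for every $x\in\R$
\begin{equation}
  \label{eq:pointwise}
  \lim_{\eps\to0}\int_0^T\norm{u^\eps(t,x_\eps)-u(t,x)}\dd t=0\,.
\end{equation}
Fix $r>0$ and let $J=\co{x-r,x_\eps}$. The value $u^\eps(t,x_\eps)$
differs from the mean of $u^\eps(t)$ over $J$ by at most
$\norm{Du^\eps(t)}(J)$. The cells of the nodes in $J$ are contained in
$\co{x-r,x}$. Hence~\eqref{eq:trace} gives
\[
  \limsup_{\eps\to0}\int_0^T
  \norm{u^\eps(t,x_\eps)-\frac1r\int_{x-r}^xu(t,x')\dd x'}\dd t
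  \le\OO\left(r+T\,m(\co{x-r,x})\right).
\]
As $r\to0$, the right hand side vanishes, and the means tend to
$u(t,x)$ by left continuity. This proves~\eqref{eq:pointwise}.

\paragraph{Proof of 3.\ and \textit{(i)}.} Fix $\xi$. Let
$(\tilde\zeta,w_o)$ equal $(\zeta(\xi),u_o(\xi))$ for $x\le\xi$ and
$(\zeta(\xi+),u_o(\xi+))$ for $x>\xi$. For this pair, the scheme
produces the Admissible Solution, centered at the node $\xi_\eps$ and
with rarefactions split into fronts of size at most $\eps$. No
collision occurs, and the limit solution is $U^\sharp$. For every open
interval $I\ni\xi$, Proposition~\ref{prop:stab} with $E=\{\xi\}$ now
gives
\begin{equation}
  \label{eq:sharp}
  \|u(\theta)-U^\sharp(\theta)\|_{\Lone(I_\theta)}
  \le L\norm{u_o-w_o}_{\Lone(I)}+L\,\theta\,m(I\setminus\{\xi\})\,.
\end{equation}
For $I=\oo{\xi-2\hat\lambda\theta,\xi+2\hat\lambda\theta}$, the right
hand side is $o(\theta)$, which is~(i). If $\zeta$ and $u_o$ are
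piecewise constant, take the largest $I\ni\xi$ that contains no jump
other than $\xi$. The right hand side of~\eqref{eq:sharp} is then zero.
For small $\theta$, the corresponding intervals $I_\theta$ cover $\R$,
which proves~3.

\paragraph{Proof of \textit{(ii)}.} Let $\xi\in I=\oo{a,b}$,
$u^*=u_o(\xi)$ and $V_I=\tv(u_o;I)+\tv(\zeta;I)$. Let
$(\tilde\zeta,w_o)$ agree with $(\zeta,u_o)$ on $I$, be constant on
each side of $I$, and be continuous at $a$ and $b$. Let $w$ be a limit
solution for this pair, along a subsequence.
Proposition~\ref{prop:stab} with $E=I$ gives $u(t)=w(t)$ on $I_t$.
By~\eqref{eq:limit}, $\tv(w(t))\le KV_I$ and $w(t,-\infty)=u_o(a+)$.
Therefore
\begin{equation}
  \label{eq:local}
  \tv(u(t);I_t)+\sup_{x\in I_t}\norm{u(t,x)-u^*}\le\OO\,V_I\,.
\end{equation}

For $F$ of class $\Ck1$, the chain rule~\cite[Theorem~3.96]{AFP} states
that the non atomic part of $D(F\circ\zeta)$ is $DF(\zeta)\,\mu$.
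Hence~\eqref{eq:g} reads $g=G(\cdot,u^*)\,m-D\left(f(\zeta,u^*)\right)$.
Subtracting~\eqref{eq:lin} from~\eqref{eq:main}, we see that
$\omega=u-U^\flat$ satisfies $\omega(0)=0$ and
\[
  \partial_t\omega+A\,\partial_x\omega=\nu_t\,,\qquad
  \nu_t=\left(G(\cdot,u(t))-G(\cdot,u^*)\right)m
  -D\left(\mathcal R(\zeta,u(t))\right),
\]
where $\mathcal R(z,u)=f(z,u)-f(z,u^*)-A(u-u^*)$. Both
$D_z\mathcal R$ and $D_u\mathcal R$ vanish at $(\zeta(\xi),u^*)$. So
$\mathcal R$ has Lipschitz constant $\OO\,V_I$ on a ball of radius
$\OO\,V_I$ around that point, and~\eqref{eq:local} yields
$\norm{\nu_t}(I_t)\le\OO\,V_I^2$.

Let $l$ be a unit left eigenvector of $A$ with eigenvalue $\lambda$,
and let $\varphi\in\Ck1_c(I_\theta)$ with $\abs\varphi\le1$. For
$t\in[0,\theta]$, the function $x\mapsto\varphi(x+\lambda(\theta-t))$
is supported in $I_t$. Testing the equation for $\omega$ against it, we
get
\[
  \int l\cdot\omega(\theta,x)\,\varphi(x)\dd x
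  =\int_0^\theta\!\!\int\varphi\left(x+\lambda(\theta-t)\right)
  l\cdot\mathrm{d}\nu_t(x)\dd t\le\OO\,\theta\,V_I^2\,.
\]
Taking the supremum over $\varphi$ and summing over a basis of
eigenvectors gives~(ii).

\paragraph{Proof of the converse.} The argument is
Bressan's~\cite{Bressan95}. Let $u$ be as in the last part of the
theorem, and let $\tau<T$ be a time at which (i) and~(ii) hold for all
$\xi$. Given $r>0$, remove finitely many points from $\R$ so that each
remaining open interval $I$ satisfies
$V_I=\tv(u(\tau);I)+\tv(\zeta;I)\le r$. The maps $u(\tau+\theta)$ and
$S^\zeta_\theta u(\tau)$ satisfy (i) and~(ii) with the same $U^\sharp$
and $U^\flat$. By monotone convergence, (ii) extends to unbounded
intervals. Using (i) at the removed points and (ii) on the intervals,
we obtain
\[
  \limsup_{\theta\to0+}\frac1\theta
  \|u(\tau+\theta)-S^\zeta_\theta u(\tau)\|_{\Lone}
  \le C'\sum_IV_I^2\le2\,C'\delta_o\,r\,,
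\]
with $C'$ independent of $r$. So this upper limit is zero.

Fix $t\in[0,T]$, and for $\tau\in[0,t]$ set
$h(\tau)=\|S^\zeta_{t-\tau}u(\tau)-S^\zeta_tu(0)\|_{\Lone}$. By~2.,
\[
  \abs{h(\tau+\theta)-h(\tau)}
  \le L\,\|u(\tau+\theta)-S^\zeta_\theta u(\tau)\|_{\Lone}\,.
\]
Thus $h$ is Lipschitz and $h'=0$ almost everywhere. Hence
$h(t)=h(0)=0$, that is, $u(t)=S^\zeta_tu(0)$. \qed

\end{document}
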